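# Darboux transformations and all bounded solutions of the Two-Boson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all real solutions of the two boson (TB), or Broer–Kaup, equation that are bounded on the whole $(x,t)$ plane. No decay, periodicity or sign condition is assumed. Apart from the constants with $J_1<0$, they are in one-to-one correspondence with bounded Jacobi matrices, which may be finite, semi-infinite or doubly infinite. It follows that the modified Darboux transformation and the Toda shift are together complete. Every solution in this correspondence is a limit of Wronskian solutions generated from a vacuum, with a factorial rate of convergence. We also give a necessary and sufficient condition for these Wronskian solutions to be bounded, and show that a bounded solution which is localized at one instant is exactly a multi-soliton.

## I. Introduction

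Darboux transformations produce large families of exact solutions of integrable models in $1+1$ dimensions [1]. It is harder to say how much of the solution space these families fill, unless decay or periodicity is imposed from the start. For the linear heat equation there is a classical answer: by Widder's theorem, every positive solution on the plane is a superposition of exponentials $e^{kx+k^2t}$ [2]. Here we prove a theorem of this kind for a nonlinear model.

The TB equation arose as a model of long water waves [3,4] and is the basic flow of a tri-Hamiltonian hierarchy [5]. Its Cauchy problem is ill-posed [6,7], but many global solutions are known. They include solitons [4], finite-gap solutions [8], and kinks which fuse and split [9]. Darboux transformations were constructed in [10] (see also [11]), and Das and Saleem [12] expressed the $N$-fold iterate of a modified Darboux transformation through Wronskians. The algebraic relation of the model to the Toda chain and to Hankel determinants is developed in [13–15]. Closest to our question, Nabelek and Zakharov [16] constructed "primitive" solutions in the closure of the $N$-soliton solutions, a closure that Marchenko had studied for KdV [17]. All these works construct solutions. To our knowledge, it has not been shown that any such construction exhausts the bounded ones.

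We supply this converse. The new point is that boundedness alone forces the Toda chain attached to a solution to be nonnegative and uniformly bounded. In section **II** we collect the known formulas that we need. In section **III** we prove that $J_1\ge0$ for every nonconstant bounded solution. In section **IV** we apply this fact to Darboux transforms of the solution and so control the whole chain. Section **V** contains the classification. In section **VI** we treat the explicit multi-soliton solutions, their regularity and their rigidity.

## II. Recapitulation of the TB hierarchy

The TB equation is

$$J_{0t}=(2J_1+J_0^2-J_{0x})_x,\qquad J_{1t}=(2J_0J_1+J_{1x})_x .\tag{1}$$

By a *bounded solution* we mean a real smooth solution on $\mathbb R^2$ with $\sup(|J_0|+|J_1|)<\infty$. With $u=J_0$, $v=J_1$ and $w=J_1-J_{0x}$, equation (1) becomes

$$u_x=v-w,\quad u_t=(u^2+v+w)_x,\quad v_t=(2uv+v_x)_x,\quad w_t=(2uw-w_x)_x .\tag{2}$$

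Given the first two equations, the last two are equivalent. The system has the symmetries

$$R:\ (u,v,w)(x,t)\mapsto(-u,v,w)(-x,t),\qquad P:\ (u,v,w)(x,t)\mapsto(u,w,v)(-x,-t).$$

The associated linear equations are

$$\psi_{xx}=(u+\lambda)\psi_x-w\psi,\qquad \psi_t=(u-\lambda)\psi_x+w\psi .\tag{3}$$

With $\sigma=\psi_x/\psi$, the modified Darboux transformation of [12] is $(u,v)\mapsto(u-\sigma_x/\sigma,\ w+\sigma_x)$. Its $N$-fold iterate is

$$u[N]=u+\partial\ln\frac{W(\psi_1,\dots,\psi_N)}{W(\psi_{1x},\dots,\psi_{Nx})},\qquad v[N]=v-Nu_x+\partial^2\ln W(\psi_1,\dots,\psi_N),\tag{4}$$

where $\partial=\partial/\partial x$, $W$ is the Wronskian, and $\psi_j$ solves (3) at $\lambda=\lambda_j$.

Where $v\ne0$ we also have the Toda shift [13,14]

$$S:\quad u^+=u+v_x/v,\qquad v^+=v+u^+_x,\qquad w^+=v .\tag{5}$$

The $v$ equation gives $(\ln v)_t=(u^+)^2-u^2+v^+-w$ and $v_t=(2u^+v-v_x)_x$, so $(u^+,v^+,w^+)$ again solves (2). The inverse of $S$ is $PSP$, defined where $w\neq0$.

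Write $(b_n,a_n,a_{n-1})=S^n(u,v,w)$. Then (5) and (2) are equivalent to the first two flows of the Toda chain,

$$b_{nx}=a_n-a_{n-1},\qquad a_{nx}=a_n(b_{n+1}-b_n),\tag{6}$$

$$b_{nt}=a_n(b_n+b_{n+1})-a_{n-1}(b_n+b_{n-1}),\qquad a_{nt}=a_n(b_{n+1}^2-b_n^2+a_{n+1}-a_{n-1}).\tag{7}$$

In particular, $(b_0,a_0)$ solves (1) for any solution of (6) and (7).

A *bounded Jacobi matrix* $H$ will mean the following data:

- an interval $I\subset\mathbb Z$, finite or infinite, that contains $0$;
- bounded real diagonal entries $b_n$, for $n\in I$;
- bounded off-diagonal entries $\sqrt{a_n}>0$, for $n,n+1\in I$.

All other $a_n$ and $b_n$ are set equal to zero, which is consistent with (6) and (7). The position of the index $0$ is part of the data.

For a solution $f$ of $f_t=f_{xx}$, put $\tau_0=1$ and

$$\tau_j=W(f,f_x,\dots,\partial^{j-1}f),\qquad U^{(j)}=\Big(\partial\ln\frac{\tau_j}{\tau_{j-1}},\ \partial^2\ln\tau_j\Big).\tag{8}$$

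Jacobi's determinant identity $\partial^2\ln\tau_j=\tau_{j+1}\tau_{j-1}/\tau_j^2$ shows that $U^{(j+1)}=SU^{(j)}$. The $w$ component of $U^{(1)}$ vanishes.

We shall use the classical solution of the finite and semi-infinite chain [18,19]. Suppose that $I$ has a least element $1-m$. Let $\mu$ be the spectral measure of $H$ for the corresponding basis vector, and take

$$f(x,t)=\int e^{kx+k^2t}\,d\mu(k).\tag{9}$$

The Jacobi matrix of the orthonormal polynomials of $e^{kx+k^2t}d\mu(k)$, indexed by $I$, equals $H$ at the origin. It has spectrum $\operatorname{supp}\mu$, solves (6) and (7), and has entries $(b_{j-m},a_{j-m})=U^{(j)}$. Every compactly supported probability measure with at least $m$ points in its support arises from such an $H$.

## III. Positivity of bounded solutions

Let $(u,v)$ be a bounded solution. The equation for $v$ is parabolic forward in time, and the one for $u$ is parabolic backward in time. Duhamel's formula gives

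$$v(t)=e^{\partial^2}v(t-1)+\int_0^1\partial e^{\epsilon\partial^2}(2uv)(t-\epsilon)\,d\epsilon,$$

$$u(t)=e^{\partial^2}u(t+1)-\int_0^1\partial e^{\epsilon\partial^2}(u^2+2v)(t+\epsilon)\,d\epsilon .$$

The operator $\partial e^{\epsilon\partial^2}$ gains half a derivative in the Hölder–Zygmund scale, starting from $L^\infty$, with norm $O(\epsilon^{-3/4})$. Iteration bounds every $x$ derivative of $u$ and $v$ uniformly in $t$, and (2) then bounds the $t$ derivatives. Using also the symmetry $P$, we obtain:

**(A)** *If $u$ and one of $v,w$ are bounded on $\mathbb R^2$, then $u,v,w$ and all their derivatives are bounded.*

We now determine the sign of $v$. The argument combines a monotonicity of the kind used for forward–backward systems in mean field games [20] with the logarithmic cutoff used in planar Liouville theorems.

Let $a_-=\max(-a,0)$ and $F(a)=a_-^3$. This function is $C^2$ and nonincreasing, with $F''=6a_-$ and $aF'=3F$. From (2),

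$$F(v)_t=\big(2uF(v)+F(v)_x\big)_x-6v_-v_x^2+4u_xF(v),$$

$$F(w)_t=\big(2uF(w)-F(w)_x\big)_x+6w_-w_x^2+4u_xF(w).$$

Set $G=F(w)-F(v)$ and $\Phi=(F(v)+F(w))_x-2uG$. Subtracting the two identities and using $u_x=v-w$, we get

$$G_t+\Phi_x=D,\qquad D=6v_-v_x^2+6w_-w_x^2+4(v-w)G .\tag{10}$$

Each term of $D$ is nonnegative, because $F$ is nonincreasing. Boundedness gives $|G|\le C|v-w|$, and hence $G^2\le C(v-w)G$. It also gives $(F(v)_x)^2=9v_-^4v_x^2\le Cv_-v_x^2$, and likewise for $w$. Therefore

$$G^2+\Phi^2\le CD .\tag{11}$$

Let $\rho=(x^2+t^2)^{1/2}$ and $L>1$. Take $\eta=1$ for $\rho\le L$, $\eta=2-\ln\rho/\ln L$ for $L\le\rho\le L^2$, and $\eta=0$ beyond. Then $\iint|\nabla\eta|^2=2\pi/\ln L$. By (10) and (11),

$$\iint\eta^2D=-2\iint\eta\,(\eta_tG+\eta_x\Phi)\le C\Big(\iint\eta^2D\Big)^{1/2}(\ln L)^{-1/2}.$$

Letting $L\to\infty$ gives $D\equiv0$.

Consequently $G\equiv0$ and $F(v)_x\equiv0$, so $v_-=w_-=\gamma(t)$ depends on $t$ alone. On the open set of times where $\gamma>0$ we have $v=w=-\gamma(t)$. There (2) gives $u_x=u_t=v_t=0$. Since $\gamma$ is continuous and locally constant on this set, the set is empty or all of $\mathbb R$. Thus either the solution is a constant with $v<0$, or $v,w\ge0$ everywhere.

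In the second case, $v$ is a nonnegative bounded solution of a linear parabolic equation with bounded coefficients. If it vanishes at one point, it vanishes at all earlier times by the strong maximum principle, and at all later times by uniqueness. The symmetry $P$ gives the same conclusion for $w$. We have shown:

**(B)** *A bounded solution is either a constant with $v=w<0$, or each of $v$ and $w$ is everywhere positive or identically zero.*

## IV. Modified Darboux transformation of bounded solutions

We would like to apply (B) at every site of the Toda chain. The obstacle is that the shift contains $v_x/v$, which is not obviously bounded. The Darboux transformation has no such defect, and we use it to control the shift.

It is convenient to conjugate the modified transformation by $P$ and to put $z=-\lambda$. It is then generated by a solution $s$ of the Riccati equations

$$s_x=(z-u-s)s-v,\qquad s_t=\big((u+z)s-v\big)_x .\tag{12}$$

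For $s>0$ and $r=v/s$, it reads

$$\tilde u=u+s_x/s=z-r-s,\qquad \tilde w=v+s_x,\qquad \tilde v=rs-r_x .\tag{13}$$

We check covariance directly. The flux of $v=rs$ in (2) equals $2\tilde u\,rs+r_xs-rs_x$. Together with (12), this gives

$$s_t=(2zs-s^2-2rs-s_x)_x,\qquad r_t=(2zr-r^2-2rs+r_x)_x .\tag{14}$$

The sum of these equations is $\tilde u_t=(\tilde u^2+\tilde v+\tilde w)_x$. Moreover $\tilde v_t=v_t-r_{xt}=(2\tilde u\tilde v+\tilde v_x)_x$. Hence (13) solves (2).

Next we commute (13) with the shift. The computation is the usual factorization of a Jacobi matrix [21]. Suppose $v>0$, and define

$$s^+=z-u^+-r=s-r_x/r,\qquad\text{so that}\qquad \tilde v=r\,s^+ .\tag{15}$$

From (5) and (14) we find

$$s^+_x=rs^+-v^+,\qquad s^+_t=-\big((u^+)^2+v^++(z+u^+)r\big)_x .$$

Since $r=z-u^+-s^+$, these are the equations (12) for $(u^+,v^+)$. If $s^+>0$, then also

$$u^++s^+_x/s^+=\tilde u+\tilde v_x/\tilde v,\qquad v^++s^+_x=\tilde v .\tag{16}$$

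Thus the transform of $S(u,v)$ by $s^+$ equals $S(\tilde u,\tilde v)$.

Now suppose that $v>0$ and $s>0$ on $\mathbb R^2$, and that the transform (13) is bounded. It cannot be a constant with $\tilde w<0$. In that case $s_x=\tilde w-v<\tilde w$ would make $s$ negative for large $x$. So (B) gives $\tilde v\ge0$, and (15) yields:

**(C)** *If $v>0$, if $s>0$ solves (12) on $\mathbb R^2$, and if the transform (13) is bounded, then $s^+\ge0$.*

To use (C) we need one such $s$. Take a bounded solution, choose $M>0$ with $|u|\le M$ and $|v|,|w|\le M^2$, and put $z=6M$. The right side of the first equation in (12) is positive at $s=4M$ and negative at $s=8M$. On the interval between, its $s$ derivative satisfies

$$A:=z-u-2s\le-M .$$

For each $t$, the flow in $x$ therefore preserves and contracts $[4M,8M]$. There is a unique solution on the whole line with values in this interval, namely the limit of the solutions started at $x=-L$ as $L\to\infty$. The linearization $\partial-A$ has a bounded inverse on bounded functions. By (A) and the implicit function theorem, $s$ is smooth and $s_t$ is bounded.

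It remains to verify the second equation in (12). Put $Q=(u+z)s-v$ and $E=s_t-Q_x$. The first equation gives

$$s_{xt}-As_t=-su_t-v_t,$$

$$Q_{xx}-AQ_x=-s(u^2+2v-u_x)_x-(2uv+v_x)_x .$$

The right sides agree by (1), so $E_x=AE$. A nonzero solution of this equation grows exponentially as $x\to-\infty$. Since $E$ is bounded, $E=0$. For this $s$, both $\tilde u$ and $\tilde w$ are bounded, so the transform is a bounded solution by (A).

If $v>0$, then (C) and (15) give $u^+\le z$. The symmetry $R$ changes the sign of $u^+$, so also $u^+\ge-z$. As $w^+=v$ is bounded, (A) applies to the shifted solution. This proves:

**(D)** *The shift of a bounded solution with $v>0$ is a bounded solution.*

Now take any bounded solution other than a constant with $v<0$, and put $(b_0,a_0,a_{-1})=(u,v,w)$. As long as $a_n>0$, the pair $(b_{n+1},a_{n+1})=S(b_n,a_n)$ is a bounded solution by (D). Its $w$ component is $a_n>0$. By (B), either $a_{n+1}>0$ everywhere, or $a_{n+1}\equiv0$ and the chain ends. The same holds for negative $n$, by $P$. We obtain a solution of (6) and (7) on an interval $I\ni0$.

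We still need bounds that are uniform in $n$. Keep $z=6M$, let $s_0$ be the function $s$ constructed above, and define

$$s_{n+1}=z-b_{n+1}-a_n/s_n .$$

We claim that, for each $n\ge0$ with $a_n>0$, the function $s_n$ is a positive solution of (12) for $(b_n,a_n)$ whose transform $T_n$ is bounded.

This holds for $n=0$. If it holds for $n$, then $s_{n+1}$ solves (12) for $(b_{n+1},a_{n+1})$, and $s_{n+1}\ge0$ by (C). Suppose that $a_{n+1}>0$. A zero of $s_{n+1}$ would be a minimum, whereas (12) gives $\partial s_{n+1}=-a_{n+1}<0$ there. Hence $s_{n+1}>0$. By (15), the $v$ component of $T_n$ is then positive. By (16) and (D), $T_{n+1}=ST_n$ is bounded. This proves the claim.

For each such $n$, the inequality $s_{n+1}\ge0$ gives $b_{n+1}\le z$, and $R$ gives $b_{n+1}\ge-z$. It follows that $s_n\le2z$ and $a_n\le s_n(z-b_{n+1})\le4z^2$. The symmetry $P$ covers negative $n$. To summarize:

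**(E)** *Every bounded solution, other than a constant with $v<0$, is the pair $(b_0,a_0)$ of a solution of (6) and (7) on $\mathbb R^2$ with $|b_n|\le6M$ and $0\le a_n\le144M^2$ for all $n$. The value of this chain at the origin is a bounded Jacobi matrix.*

## V. Classification of bounded solutions

Consider two uniformly bounded solutions of (6) and (7) that agree at the origin for $|n|<N$. We compare them by the standard propagation estimate for the Toda chain (cf. [22]). Let $\delta_n(\xi)$ be the sum of the absolute differences of their $a_n$ and $b_n$ at the point $(\xi x,\xi t)$. The equations are polynomial and couple only neighbouring sites. For $|n|<N$ and $0\le\xi\le1$, this gives

$$\delta_n(\xi)\le C(|x|+|t|)\int_0^\xi\max_{|j-n|\le1}\delta_j(\xi')\,d\xi' .$$

Iterating $N-|n|$ times, we obtain

$$\delta_n(1)\le C\,\frac{\big(C(|x|+|t|)\big)^{N-|n|}}{(N-|n|)!},\tag{17}$$

where $C$ depends only on the uniform bound. In particular, a uniformly bounded chain is determined by its value at the origin.

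Now let $H$ be any bounded Jacobi matrix, with spectrum in $[\alpha,\beta]$. Let $H_N$ be its restriction to $I\cap[-N,N]$, whose spectrum also lies in $[\alpha,\beta]$. Formulas (8) and (9) give an isospectral solution of (6) and (7) with value $H_N$ at the origin. Its matrix entries therefore satisfy $\alpha\le b_n\le\beta$ and $a_n\le(\beta-\alpha)^2/4$.

By (17), these chains converge locally uniformly as $N\to\infty$. By (6) and (7), so do all their derivatives. The limit is a uniformly bounded chain with value $H$ at the origin. We denote its pair $(b_0,a_0)$ by $U_H$.

Each $a_n$ obeys linear homogeneous equations, so it is everywhere positive if it is positive at the origin. Hence the shifts $S^{\pm1}$ recover the whole chain, and thus $H$, from $U_H$. Conversely, (E) and (17) show that every bounded solution other than a constant with $v<0$ is some $U_H$. This gives our main result.

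**Theorem.** *The bounded solutions of the TB equation (1) are exactly*

1. *the constants with $J_1<0$, and*
2. *the solutions $U_H$, where $H$ is a bounded Jacobi matrix.*

*Different matrices give different solutions. If the spectrum of $H$ lies in $[\alpha,\beta]$, then $\alpha\le J_0\le\beta$ and $0\le J_1\le(\beta-\alpha)^2/4$. The solution $U_{H_N}$ is a Wronskian solution (8) in which $f$ is a positive combination of at most $2N+1$ real exponentials, and*

$$|U_H-U_{H_N}|(x,t)\le C\,\frac{\big(C(|x|+|t|)\big)^N}{N!},$$

*with $C$ depending only on $\|H\|$.*

The theorem also decides which initial data belong to bounded solutions. Given a smooth profile $(u,v)$ at $t=0$, other than a constant with $v<0$, apply the recursion (5) and its inverse. The profile extends to a bounded solution if and only if two conditions hold:

- each $a_n$ produced is everywhere positive or identically zero, the recursion stopping in that direction in the latter case;
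- all the $a_n$ and $b_n$ are uniformly bounded.

Necessity is (E). For sufficiency, take $H$ to be the chain at $x=0$ and apply (17) on the line $t=0$, where only (6) is needed.

## VI. Explicit multi-soliton/kink solutions

We first relate the approximants in the theorem to the formula (4) of [12]. Take the vacuum $(u,v)=(k_0,0)$ and distinct real numbers $k_0,\dots,k_N$, and put $\theta_j=k_jx+k_j^2t$. The functions

$$\psi_j=1+d_je^{\theta_0-\theta_j},\qquad d_j\ne0,$$

solve (3) at $\lambda_j=-k_j$. The Wronskian $W(\psi_{1x},\dots,\psi_{Nx})$ is a single exponential. Expanding $W(\psi_1,\dots,\psi_N)$ along its first row gives

$$\frac{W(\psi_1,\dots,\psi_N)}{W(\psi_{1x},\dots,\psi_{Nx})}=e^{-\theta_0}f,\qquad f=\gamma_0e^{\theta_0}+\sum_{j=1}^N\frac{\gamma_j}{d_j}e^{\theta_j}.$$

The constants $\gamma_j$ are nonzero, by the Vandermonde formula. Thus (4) is $U^{(1)}$, and the ratios of the coefficients of $f$ can be given arbitrary nonzero values.

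These solutions all have $J_1=J_{0x}$. From a vacuum, (4) alone therefore stays inside the Burgers reduction of (1). A further $m-1$ shifts give $U^{(m)}$, and the theorem shows that nothing else is needed.

**Corollary 1 (completeness).** *Every bounded solution, other than a constant with $J_1<0$, is a locally uniform limit of uniformly bounded solutions, each obtained from a vacuum by finitely many modified Darboux transformations and shifts.*

The formula (8) also makes sense for complex or confluent exponents and for coefficients of mixed sign. More generally, let $f$ be any real-valued, real-analytic solution of the heat equation on $\mathbb R^2$ such that none of $\tau_1,\dots,\tau_m$ vanishes identically. Suppose that $U^{(m)}$ agrees with a bounded solution wherever it is defined.

This solution cannot be a constant with $v<0$, since $S^{-1}$ fixes such a constant, while $U^{(1)}$ has $w=0$. So it is some $U_H$. For $2\le j\le m$, the $w$ component of $U^{(j)}$ is $\tau_j\tau_{j-2}/\tau_{j-1}^2\not\equiv0$. Hence the index set of $H$ has least element exactly $1-m$.

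Let $f_\mu$ be the function (9) for this $H$. Comparing the two expressions for $b_{1-m}$ gives $f_x/f=f_{\mu x}/f_\mu$, so $f=c(t)f_\mu$. The heat equation makes $c$ constant. The converse was recalled in section II.

If $f$ is an exponential polynomial, it is annihilated by a nonzero polynomial in $\partial$. That polynomial must vanish on $\operatorname{supp}\mu$, which is then finite. We conclude:

**Corollary 2 (regularity).** *For such an $f$, the Wronskian solution $U^{(m)}$ extends to a bounded solution if and only if $f$ is a constant multiple of (9) for a compactly supported positive measure. For an exponential polynomial, this means $f=\sum_jc_je^{\theta_j}$ with distinct real $k_j$ and all $c_j$ of one sign.*

We now characterize the localized solutions. Suppose that a bounded solution satisfies, at one time and for some constant $c$,

$$\int_{\mathbb R}\big(|J_0-c|+(1+|x|)\,|J_1|\big)\,dx<\infty .\tag{18}$$

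It is then some $U_H$. We show that $H$ is finite by counting zeros, in the manner of Crum [23]. Below, the time is fixed and a prime denotes $\partial$.

Each $a_n$ with $n\geq0$ is integrable. This follows by induction, since $a_{n+1}=a_n+b_{n+1}'\ge0$ and $b_{n+1}$ is bounded. Consider the equations

$$\chi_n''=(c-b_n)\chi_n'-a_n\chi_n .\tag{19}$$

For $n=0$, put $p=\exp\int_0^x(u-c)$ and $dy=dx/p$. By (18), $p$ is bounded above and away from zero, and (19) becomes $\chi_{0yy}+p^2v\chi_0=0$. The potential $p^2v$ has a finite first moment in $y$, so at each end there are solutions asymptotic to $1$ and to $y$ [24, Ch. XI]. Every nonzero solution thus has finitely many zeros, and the solutions bounded at a given end form a line. Choose $\chi_0$ outside both lines, so that it is unbounded at both ends.

Suppose that $a_n>0$ and that $\chi_n$ solves (19), is unbounded at both ends, and has $Z_n<\infty$ zeros. Put $\chi_{n+1}=\chi_n'/a_n$. By (6),

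$$\chi_{n+1}'=(c-b_{n+1})\chi_{n+1}-\chi_n,$$

and one more differentiation gives (19) at $n+1$. Since $\chi_n'=a_n\chi_{n+1}$ and $a_n$ is integrable, $\chi_{n+1}$ is also unbounded at both ends.

At a critical point of $\chi_n$ we have $\chi_n\chi_n''=-a_n\chi_n^2<0$. Every critical point is therefore a strict local maximum of $|\chi_n|$. There is exactly one between consecutive zeros. There is none on an unbounded interval free of zeros, because $|\chi_n|$ would then be bounded at that end. Also $Z_n\ge1$, since otherwise $|\chi_n|$ would have a local minimum. Hence $Z_{n+1}=Z_n-1$, and the chain ends on the right after at most $Z_0$ steps.

For the left end, integration by parts gives

$$\int_{-L}^L(1+|x|)w=\int_{-L}^L\big[(1+|x|)v+\operatorname{sgn}(x)(u-c)\big]-\Big[(1+|x|)(u-c)\Big]_{-L}^{L}.$$

The boundary term tends to zero along a sequence $L\to\infty$, because $u-c$ is integrable. As $w\ge0$, it follows that $(1+|x|)w$ is integrable. The preceding argument therefore applies to the $P$ image of the solution, and $H$ is finite.

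Let $k_1<\dots<k_K$ be the eigenvalues of $H$, and let $f=\sum_jc_je^{\theta_j}$ with $c_j>0$ be the function (9). The Cauchy–Binet formula gives

$$\tau_m=\sum_{j_1<\dots<j_m}\ \prod_{i<l}(k_{j_i}-k_{j_l})^2\ \prod_{i=1}^m c_{j_i}e^{\theta_{j_i}} .\tag{20}$$

So $J_0\to k_m$ as $x\to-\infty$, $J_0\to k_{K+1-m}$ as $x\to+\infty$, and $J_1\to0$ at both ends. In each case the convergence is exponential. Condition (18) therefore holds exactly when $K=2m-1$ and $k_m=c$.

**Corollary 3 (rigidity).** *A bounded solution satisfies (18) at one time if and only if, for some $N\ge0$, it equals $U^{(N+1)}$ with*

$$f=\sum_{j=1}^{2N+1}c_je^{\theta_j},\qquad c_j>0,\qquad k_1<\dots<k_{2N+1},\qquad k_{N+1}=c .$$

*It is then exponentially localized at every time.*

As an example, take the data $J_0=0$, $J_1=g\,\mathrm{sech}^2x$ at $t=0$. The recursion (5) gives

$$b_n=-2n\tanh x,\qquad a_n=\big(g-n(n+1)\big)\,\mathrm{sech}^2x .$$

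By the criterion of section V, these data belong to a bounded solution if and only if $g=N(N+1)$ for an integer $N\ge0$. For $N=1$ we may take $f=1+e^{4t}\cosh2x$, and (8) gives

$$J_0=\frac{2(1-e^{8t})\sinh2x}{(\cosh2x+e^{4t})(1+e^{4t}\cosh2x)},\qquad J_1=\frac{4(1+e^{4t}\cosh2x)}{(\cosh2x+e^{4t})^2}.$$

## VII. Concluding Remarks

We have classified the bounded solutions of the TB equation on the plane. The modified Darboux transformation played two roles. Together with the shift, it generates a family dense among all bounded solutions except the constants with $J_1<0$. Applied to an unknown bounded solution, it also turns the sign property (B) into uniform bounds for the entire Toda chain. When $J_1=J_{0x}$, the theorem reduces to Widder's representation (9) with a compactly supported measure.

In the variables $V=-2u$ and $\zeta=2(v+w)$, equation (1) is the water wave system $V_t+VV_x+\zeta_x=0$, $\zeta_t+(\zeta V)_x+V_{xxx}=0$ reviewed in [7]. Statement (B) then says that the total depth of every nonconstant bounded solution obeys $\zeta\ge|V_x|$.

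Our proof uses boundedness in both directions of time. It does not classify unbounded solutions or solutions defined only for $t\ge0$. These cases remain to be studied, as does the supersymmetric system of [11].
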